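\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\img}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{On the Degrees of Freedom of X and cellular networks with delayed and imperfect current CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider single-antenna networks whose transmitters do not cooperate. They have delayed channel state information (CSI) and an estimate of the current channel with error variance $P^{-\alpha}$. We find the exact quality $\alpha$ needed to keep all the degrees of freedom of perfect CSI. It is $\frac{S-1}{S+K-1}$ for the X network with $S$ transmitters and $K$ receivers, and $\frac{S}{S+K}$ for three or more interfering cells of that size. For the two-user X channel we find the degrees of freedom for every $\alpha$, namely $\min\{\frac{6+2\alpha}{5},\frac43\}$. The converses hold for arbitrary codes.
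\end{abstract}

\section{Introduction}

Interference alignment relies on channel state information at the transmitters (CSIT). In a time-varying channel, feedback describes the past accurately and the present only through a prediction. We ask how good this prediction must be for alignment to deliver its full gain. Receiver $j$ observes
\begin{equation}
y_{j,t}=h_{j,t}^\T x_t+e_{j,t}=\sum_i h_{ji,t}\,x_{i,t}+e_{j,t},
\end{equation}
where $x_{i,t}$ is the input of transmitter $i$, $\E|x_{i,t}|^2\le P$, and the noises $e_{j,t}\sim\CN(0,1)$ are independent.

Much is known when the transmit antennas cooperate. Maddah-Ali and Tse \cite{MAT} showed that outdated CSIT increases the degrees of freedom (DoF) of the MISO broadcast channel. Kobayashi, Yang, Gesbert and Yi \cite{KYGY} combined it with a current estimate of error variance $P^{-\alpha}$, and raised the questions of optimality and of other networks. The optimal sum DoF were found in \cite{Yang,Gou} for two users and in \cite{dK} for $K$ users and at least $K$ antennas. In those channels, every $\alpha<1$ entails a loss.

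Less is known without cooperation. The $S\times K$ X network has $\frac{SK}{S+K-1}$ DoF with perfect CSIT \cite{CJ}, and only one with finite-precision CSIT \cite{DJ}. For the two-user X channel, delayed CSIT gives $\frac65$ \cite{GMK}, which is optimal among linear schemes \cite{LAS}. The closest work to ours is by Zhang, Slock and Elia \cite{ZSE}, who reach $\frac43$ on this channel with delayed CSIT and $\alpha=\frac49$. In a related model, CSIT is perfect in some slots and delayed in the others. There the full DoF can be kept in X networks with two receivers \cite{LTH,Wagdy} and in the interference channel \cite{LSY}, while the extension to more receivers in \cite{Moon} falls short of the value in \cite{CJ}.

We determine the least $\alpha$ that preserves the full DoF for X networks and cellular networks of every size. This threshold is always below one, does not grow with the number of cells beyond two, and tends to zero as the number of receivers per cell grows. For the X channel we obtain the whole DoF curve, and the threshold is $\frac13$.

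The scheme uses the monomial alignment of Cadambe and Jafar \cite{CJ} twice: on past channels, to turn overheard interference into sums of digits, and on the current estimates, to carry these digits. Sending interference digitally comes from \cite{KYGY}, and chaining blocks from \cite{CE}. Asymptotic alignment was applied to receiver side information in \cite{YJ}. The converse shows that a receiver which sees little interference can locate the input of each transmitter separately. It builds on the aligned image sets of \cite{DJ} and on the single-transmitter equations counted in \cite{LAS}.

After the model, we present the scheme, then the theorems and their proofs, and finally an interpretation in terms of Doppler spread. Logarithms are natural. For a complex vector, $\lfloor\cdot\rfloor$ acts on all real and imaginary parts.

\section{System Model}

\begin{definition}[network]
There are $G$ cells, each with $S$ transmitters and $K$ receivers. Every receiver hears all $GS$ transmitters. Transmitter $i$ has an independent uniform message $W_{ji}$ for each receiver $j$ of its cell. If $G\le2$, we require $S,K\ge2$.
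\end{definition}

The case $G=1$ is the X network. The cases $S=1$, $K=1$ and $S=K=1$ are the cellular downlink, the cellular uplink and the interference channel. We write $W_j$ for the messages to receiver $j$, $M_i$ for the messages of transmitter $i$, and $M$ for all messages.

\begin{assumption}[fading]\label{as:fading}
The channel matrix is $H_t=\hat H_t+\tilde H_t$. The entries of $\hat H_t$ are $\CN(0,1-\sigma^2)$, those of $\tilde H_t$ are $\CN(0,\sigma^2)$, and all are independent across links and time. Here $\sigma^2=P^{-\alpha}$ with $\alpha\in[0,1]$.
\end{assumption}

\begin{assumption}[delayed and imperfect current CSI]
The input $x_{i,t}$ is a function of $M_i$, $H_1,\dots,H_{t-1}$ and $\hat H_1,\dots,\hat H_t$. The receivers know all channels and estimates.
\end{assumption}

Let $A=S-1$ if $G=1$ and $A=S$ if $G\ge2$, and put
\begin{equation}
d^*=\frac{GSK}{A+K},\qquad \alpha^*=\frac{A}{A+K}.
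\end{equation}

\section{Proposed Scheme}

\subsection{Space-Time Alignment Revisited}

Let $G=1$. In $K$ slots, one for each receiver $j$, every transmitter sends a new symbol meant for $j$. Receiver $j$ then lacks $S-1$ equations. Suppose that these symbols could be resent over a \emph{virtual channel} that differs from the old one only in row $j$. Receiver $j$ would get a new equation, and the others would get what they have already overheard. If the $K$ retransmissions could be superposed, $S-1$ more slots would suffice, for $SK$ symbols in $S+K-1$ slots. For $K=2$ and perfect CSIT in the extra slots, this is the idea of \cite{LTH,Wagdy}.

There are two obstacles. A single antenna cannot reproduce old coefficients at several receivers by scaling. Also, our model has no perfect slots: the estimate is much coarser than the interference to be reproduced. We remove both by working with digits and shifts.

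\subsection{Digits, Hints and Shifts}

Let $\alpha>0$. Fix integers $m>a\ge1$ and put
\[
f=m-a,\qquad w=\min\{a,f\}.
\]
Let $b=b(P)\to\infty$ be an integer with $b^{2m}\le P$ and $\sigma\le b^{-a}$. The $r$-th \emph{digit} of $u$ is
\[
u^{(r)}=\lfloor u/b^r\rfloor-b\lfloor u/b^{r+1}\rfloor .
\]
It takes $b^2$ values. An $\ell$-digit \emph{word} is a sum $\sum_{r=0}^{\ell-1}b^ru_r$ of digits $u_r$.

The scheme has a fixed length while $P\to\infty$. We write $u=\tO(b^\ell)$ if, for some constant $C$, we have $\|u\|\le b^\ell(\ln P)^C$ with probability tending to one. All inputs will be $\tO(\sqrt P)$. They are divided by a suitable power of $\ln P$ and replaced by zero if they still exceed $\sqrt P$ in modulus. The latter has vanishing probability, and the rescaled noise is $\tO(1)$.

In the analysis, a genie gives the receivers finitely valued \emph{hints}. The following lemma, proved in the Appendix, removes the genie.

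\begin{lemma}\label{lem:hints}
Suppose that in $T$ slots the receivers recover, with probability tending to one, independent uniform symbols of total entropy $(D+o(1))\ln P$. Suppose that the hints of each receiver take at most $P^{\gamma+o(1)}$ values. Then $(D-GK\gamma)/T$ sum DoF are achievable without hints.
\end{lemma}

A receiver \emph{knows} $u$ if it can compute $u$ up to $\tO(1)$ from its outputs and hints. We use two facts freely. Each needs only a hint with $P^{o(1)}$ values.
\begin{itemize}
\item[(F1)] A known vector of Gaussian integers is known exactly.
\item[(F2)] If $\sum_iu_i$ is known up to $\tO(b^\ell)$, then the digit sums $\sum_iu_i^{(r)}$ are known for $r\ge\ell$. Conversely, if $\sum_iu_i$ is known up to $\tO(b^{\ell'})$ and the digit sums are known for $\ell\le r<\ell'$, then $\sum_iu_i$ is known up to $\tO(b^\ell)$.
\end{itemize}
For (F1), the hint is the rounding error. Fact (F2) follows from (F1), since $\sum_i\lfloor u_i/b^r\rfloor=\sum_iu_i/b^r+O(1)$ and
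\[
\lfloor u/b^\ell\rfloor=b^{\ell'-\ell}\lfloor u/b^{\ell'}\rfloor+\sum_{\ell\le r<\ell'}b^{r-\ell}u^{(r)} .
\]

Fix $N$, and let $\mu=(\mu_{ki})$ range over the $GK\times GS$ arrays with entries in $\{1,\dots,N\}$. Let $n$ be the number of such arrays. A \emph{batch} consists of $n$ slots. For channel matrices $C=(C_t)_{t=1}^n$ with entries $c_{ki,t}$, let $C_{ki}=\mathrm{diag}(c_{ki,t})_t$ and define the $n\times n$ matrices
\[
V(C)=\Big[\prod_{k,i}c_{ki,t}^{\mu_{ki}}\Big]_{t,\mu},\qquad
U(C)=\Big[\prod_{k,i}c_{ki,t}^{-\mu_{ki}}\Big]_{\mu,t}.
\]
Distinct monomials are linearly independent, so these matrices are almost surely invertible for i.i.d.\ Gaussian channels. The laws of our channels converge to nondegenerate limits as $P\to\infty$. Hence these matrices and their inverses are $\tO(1)$, as are the inverses of the other almost surely nonsingular matrices below.

Let $J_{ki}$ be the permutation matrix that increases $\mu_{ki}$ by one, cyclically. The matrix $C_{ki}V-VJ_{ki}$ vanishes outside the columns with $\mu_{ki}=N$. The matrix $UC_{ki}-J_{ki}U$ vanishes outside the rows with $\mu_{ki}=1$. Both have rank at most $n/N$.

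For a tuple $z=(z_i)$ of vectors, one per transmitter, define its \emph{image} at receiver $k$ as $\img zk=\sum_iJ_{ki}z_i$. With $\hat V=V(\hat H)$, we get
\begin{align}
\sum_i\hat H_{ki}\hat Vz_i&=\hat V\img zk+\text{defect},\label{eq:pre}\\
U(C)\sum_iC_{ki}p_i&=\img{U(C)p}{k}+\text{defect}.\label{eq:post}
\end{align}
Each defect lies in a known subspace of dimension at most $GSn/N$, and will be $\tO(\sqrt P)$. We give it to the receiver, up to $O(1)$, as a hint with $P^{GSn/N+o(1)}$ values, and omit it from now on. The number of defects per batch will not depend on $N$. Their cost in Lemma~\ref{lem:hints} is therefore $O(1/N)$ DoF.

\subsection{Integrating the Imperfect Current CSI}

\emph{Group} $\kappa\in\{1,\dots,K\}$ consists of the $\kappa$-th receiver of every cell. Each batch is assigned to a group, whose members are its \emph{owners}.

\subsubsection*{Phase 1 -- Sending a batch}
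Transmitter $i$ sends
\begin{equation}\label{eq:batch}
x_i=p_i+\hat Vz_i,\quad p_i=\theta_i+v_i,\quad \theta_i=b^{m-w}\hat V\tau_i .
\end{equation}
The three ingredients are as follows.
\begin{itemize}
\item The \emph{private part} $v_i=\tO(b^f)$ carries new symbols for the owner in the cell of transmitter $i$.
\item The \emph{header} $\tau_i$ is a vector of $w$-digit words.
\item The \emph{payload} is $z_i=\sum_{\kappa}z_i^\kappa$, where $z_i^\kappa$ is a vector of $a$-digit words for group $\kappa$. For the owners' group, the lowest $w$ digits are zero.
\end{itemize}
Row $t$ of $\hat V$ depends only on $\hat H_t$, so the encoding is causal. Put $s_k=\sum_iH_{ki}p_i$. Since $\tilde H=\tO(b^{-a})$, equation \eqref{eq:pre} gives
\begin{align}
y_k&=s_k+\hat V\img zk+\tO(1),\label{eq:y}\\
s_k&=b^{m-w}\hat V\img\tau k+\tO(b^f).\label{eq:s}
\end{align}
Thus the payload arrives aligned, but masked by $s_k$. The next header will remove the mask.

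\subsubsection*{Phase 2 -- Turning the batch into digits}
After the batch, the transmitters know its channel $H$. A \emph{virtual channel} $C$ is obtained from $H$ by replacing the links between each owner and the transmitters of its own cell by new independent $\CN(0,1)$ variables, known to all nodes. The $r$-th \emph{family} of $C$ is the tuple of digit vectors $\big((U(C)p_i)^{(r)}\big)_i$. Each transmitter can compute its own member. These families fill the digit positions of later headers and payloads.

The matrices $J_{ki}$ are permutations, so the image of a family is a digit sum. By (F2), the image of a tuple of words can be split into the images of its families. By \eqref{eq:post} and (F2), we also have the following.

\begin{lemma}\label{lem:fam}
If receiver $k$ knows $\sum_iC_{ki}p_i$, it knows the images of all families of $C$. If it knows this sum up to $\tO(b^\ell)$ and knows the images of families $0,\dots,\ell-1$, then it knows the sum.
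\end{lemma}

When $k$ is not an owner, this sum is just $s_k$.

\begin{lemma}\label{lem:batch}
In a batch of group $\kappa$:
\begin{enumerate}
\item Every receiver $k$ knows $\img\tau k$, and knows $s_k$ up to $\tO(b^w)$.
\item A non-owner $k$ that obtains the images of families $0,\dots,w-1$ of a virtual channel of this batch knows $s_k$ and $\img zk$.
\item An owner $k$ that knows $\img{z^{\kappa'}}k$ for all $\kappa'\ne\kappa$ knows $s_k$ and $\img{z^\kappa}k$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Since $m-w=\max\{a,f\}$, equations \eqref{eq:y} and \eqref{eq:s} give $b^{w-m}\hat V^{-1}y_k=\img\tau k+\tO(1)$, and (F1) applies. The estimate of $s_k$ comes from \eqref{eq:y} if $w=a$, and from \eqref{eq:s} if $w=f$. This proves 1).

Part 2) follows from 1), Lemma~\ref{lem:fam} and \eqref{eq:y}.

In 3), the receiver knows $s_k+\hat V\img{z^\kappa}k$. By 1), it knows $\img{z^\kappa}k$ up to $\tO(b^w)$. This vector is $b^w$ times a vector of Gaussian integers, so it is known exactly, and $s_k$ follows.
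\end{IEEEproof}

\section{Degrees of Freedom}

\begin{definition}[degrees of freedom]
With $C_\Sigma(P)$ the sum capacity in nats per slot, $\DoF=\limsup_{P\to\infty}C_\Sigma(P)/\ln P$.
\end{definition}

Our lower bounds also hold for the limit inferior.

\begin{theorem}\label{thm:main}
The network has $d^*$ DoF with perfect CSIT. With delayed CSIT and current CSIT of quality $\alpha$,
\begin{equation}
\DoF=d^*\quad\text{if and only if}\quad\alpha\ge\alpha^*.
\end{equation}
For $\alpha<\alpha^*$, we have $\DoF\ge d_\alpha\triangleq1+(d^*-1)\alpha/\alpha^*$. For the X network, $d_\alpha=1+(K-1)\alpha$ and moreover
\begin{equation}\label{eq:Xbound}
\DoF\le\frac{(S+K-1)d^*+(S-1)d_\alpha}{2S+K-2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:X}
For the two-user X channel ($G=1$, $S=K=2$) and every $\alpha\in[0,1]$,
\begin{equation}
\DoF=\min\Big\{\frac{6+2\alpha}5,\ \frac43\Big\}.
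\end{equation}
\end{theorem}

With at least three cells, the threshold is $\frac1{K+1}$ for the downlink, $\frac S{S+1}$ for the uplink and $\frac12$ for the interference channel. For fixed $S$ and any $\alpha>0$, Theorem~\ref{thm:main} gives the exact DoF of every network with $K\ge A(1-\alpha)/\alpha$.

Cooperation can only help. So the MISO broadcast channel of \cite{KYGY}, with $S$ antennas and $K$ users, has at least $\min\{1+(K-1)\alpha,\frac{SK}{S+K-1}\}$ DoF.

We now prove the two theorems.

\subsection{Achievability in Theorem~\ref{thm:main}}

Take $a=A$, $f=K$ and $m=A+K$. First let $\alpha\ge\alpha^*$ and $b=\lfloor P^{1/(2m)}\rfloor$, so that a digit is worth $1/m$ DoF.

Transmission proceeds in $q$ rounds, each with one batch per group. Every $v_i$ consists of $n$ new uniform $f$-digit words. After each batch, we draw $a$ virtual channels $C^1,\dots,C^a$ and keep families $0,\dots,f-1$ of each. These $aK$ families are sent in the next round.
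\begin{itemize}
\item Families $0,\dots,w-1$ of $C^1$ form the header of the same group's batch.
\item The others fill this group's payload positions. There are exactly $(K-1)a+(a-w)=aK-w$ such positions.
\end{itemize}
Headers and payloads are zero in the first round. Receiver $j$ decodes in three steps.

\emph{Step 1.} It reads all headers. By Lemma~\ref{lem:batch}, part 2), it knows $s_j$ and $\img zj$ in every batch of rounds $1,\dots,q-1$ that it does not own. By Lemma~\ref{lem:fam}, it knows the images of all families of those batches.

\emph{Step 2.} It removes these images from the payloads, using Lemma~\ref{lem:batch}, part 3), in its own batches. It now has $s_j$ and the images of all $aK$ families for each of its own batches in rounds $1,\dots,q-2$.

\emph{Step 3.} It decodes these batches in order. Having decoded the earlier ones, it can compute $\theta_i$ for every $i$ in its cell. For each $l$,
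\begin{equation}\label{eq:diff}
\sum_iC^l_{ji}p_i=s_j+\sum_{i\in\text{cell}}(C^l_{ji}-H_{ji})(\theta_i+v_i).
\end{equation}
So it knows the left side up to $\tO(b^f)$, and Lemma~\ref{lem:fam} improves this to $\tO(1)$. In each slot, \eqref{eq:diff} now gives $a$ equations in the $S$ unknowns $v_i$. If $G\ge2$, then $a=S$. If $G=1$, then $s_j$ itself is the $S$-th equation. In both cases the system is almost surely nonsingular, and (F1) gives the $v_i$ exactly.

A round has $Kn$ slots and carries $GK\cdot Snf$ digits. Lemma~\ref{lem:hints} and $q,N\to\infty$ give $GSf/m=d^*$ DoF.

For $0<\alpha<\alpha^*$, take $b=\lfloor P^{\alpha/(2a)}\rfloor$. The same scheme gives $d^*\alpha/\alpha^*$ DoF with inputs of size $\tO(b^m)$. One transmitter adds $b^m$ times a Gaussian integer, using amplitude up to $\sqrt P$. Every receiver finds this symbol by (F1) and subtracts it. It carries $1-\alpha/\alpha^*$ further DoF, for a total of $d_\alpha$. For $\alpha=0$, a single link gives $d_0=1$.

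\subsection{Achievability in Theorem~\ref{thm:X}}

The case $\alpha\ge\frac13$ is covered above, and $\frac65$ is achieved at $\alpha=0$ in \cite{GMK}. A better estimate still satisfies $\sigma\le b^{-a}$, so it suffices to treat rational $\alpha\in(0,\frac13)$. Choose positive integers $u,c,m,a,\lambda$ with
\[
\frac am=\alpha,\qquad \frac cu=\frac{2(1-3\alpha)}{2-\alpha},\qquad \lambda=2a+\frac{ca}{2u},
\]
and let $b=\lfloor P^{1/(2m)}\rfloor$. Then $w=a<\lambda<f$, and
\begin{equation}\label{eq:balance}
2u(\lambda-a)=(2u+c)a,\qquad u(f-\lambda)=cf .
\end{equation}
A round consists of $u$ pairs of batches for each receiver and of $c$ common batches.

\subsubsection{A pair of batches}
Let $j$ be the owner and $k$ the other receiver. Primes refer to the second batch. The words $v_1,v_2,v_1'$ are new and have $f$ digits. After the first batch, transmitter $i$ computes
\[
\iota_i=\tilde H_{ki}\theta_i+H_{ki}v_i=\tO(b^f).
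\]
Transmitter 2 then uses $v_2'=\iota_2+\phi$, where $\phi$ consists of new $\lambda$-digit words. This is a partial form of the repetition in \cite{GMK}.

Each batch gets one virtual channel, of which we keep families $0,\dots,\lambda-1$. The lowest $a$ form the header of the corresponding batch in the next round. By \eqref{eq:balance}, the others exactly fill receiver $j$'s payload positions in the $2u$ batches of $k$ and the $c$ common batches of that round.

As in Step 1, receiver $k$ knows $s_k$ and $s_k'$. From the headers it knows $\xi=\sum_i\hat H_{ki}\theta_i$ and $\xi'=\sum_i\hat H'_{ki}\theta'_i$. Put $B=H'_{k2}(\hat H'_{k2})^{-1}$. Transmitter 1 alone can compute
\begin{equation}\label{eq:pi}
\pi=(H'_{k1}-B\hat H'_{k1})\theta'_1+H'_{k1}v_1'-H'_{k2}\iota_1 .
\end{equation}
The coefficient of $\theta_1'$ is $\tO(b^{-a})$, so $\pi=\tO(b^f)$. Using $s_k=\xi+\iota_1+\iota_2$, we also find
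\[
\pi=s_k'-B\xi'-H'_{k2}(s_k-\xi)-H'_{k2}\phi .
\]
Hence receiver $k$ knows $\pi$ up to $\tO(b^\lambda)$. By (F2), it knows digits $\lambda,\dots,f-1$ of $\pi$.

\subsubsection{A common batch}
By \eqref{eq:balance}, these digits of the $u$ pairs of receiver $j$ fill exactly $c$ vectors $\chi^j$ of $f$-digit words, one for each common batch of the next round. In such a batch,
\[
x_1=b^a(\chi^1+\chi^2)+\hat Vz_1,\qquad x_2=\hat Vz_2,
\]
where both receivers use all $a$ payload positions. Each receiver finds $\chi^1+\chi^2$ by (F1), subtracts it, and reads the image of the payload. It then removes the other receiver's $\chi$ and payload image, which it knows.

\subsubsection{Decoding}
As in Step 2, receiver $j$ obtains $s_j$, $s_j'$ and the images of its families. By (F2), $\chi^j$ gives it $\pi$ up to $\tO(b^\lambda)$. It knows all $\theta_i,\theta_i'$ from the earlier rounds. From $s_j$, $s_j'$ and \eqref{eq:pi}, it therefore knows
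\begin{gather*}
H_{j1}v_1+H_{j2}v_2,\qquad H'_{j1}v_1'+H'_{j2}H_{k2}v_2,\\
H'_{k1}v_1'-H'_{k2}H_{k1}v_1
\end{gather*}
up to $\tO(b^\lambda)$. In each slot, this system in $(v_1,v_2,v_1')$ has determinant
\[
h_{j1}h_{k2}h'_{k1}h'_{j2}-h_{j2}h_{k1}h'_{j1}h'_{k2},
\]
which is almost surely nonzero. So the receiver knows all $p_i,p_i'$ up to $\tO(b^\lambda)$.

Lemma~\ref{lem:fam} now gives it the output of each of the two virtual channels. With $s_j$ and $s_j'$, these determine $p_i$ and $p_i'$, and then $v_1,v_2,v_1',\phi$ exactly. As $q,N\to\infty$, the sum DoF tend to
\[
\frac{2u(3f+\lambda)}{(4u+c)m}=\frac{6+2\alpha}5 .
\]

\subsection{Converse}

Consider any code of length $L$ with vanishing error probability. Let $\Hc$ collect all channels and estimates, and let $Y_j$ be the output sequence of receiver $j$. The key step is the following lemma, proved in the Appendix.

\begin{lemma}[localization]\label{lem:loc}
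For each $j$ there are vectors $\bar x_{j,t}$, $1\le t\le L$, generated from $(W_j,Y_j,\Hc)$ with independent randomness, such that each $\bar x_{j,t}$ has the law of $x_t$ and
\[
\sum_t\E\ln\big(1+\sigma^2\|x_t-\bar x_{j,t}\|^2\big)\le I(M;Y_j\mid W_j,\Hc)+4L .
\]
\end{lemma}

In the rest of this section, entropies and mutual informations are conditioned on $\Hc$ and divided by $L\ln P$. The sign $\lesssim$ hides terms that vanish as $L\to\infty$ and then $P\to\infty$. Let $d_{ji}$ be the normalized entropy of $W_{ji}$, with $d_{ji}=0$ across cells. Put $d_j=\sum_id_{ji}$, $d^{(i)}=\sum_jd_{ji}$, $d=\sum_jd_j$, and
\[
\Gamma_j=I(M;Y_j\mid W_j),\qquad \Pi_j=\sum_iI(M_i;Y_j\mid W_j).
\]
Thus $\Gamma_j$ measures all the interference at receiver $j$, and $\Pi_j$ measures what it reveals about single transmitters.

\subsubsection{Two bounds valid for any CSIT}
Fano's inequality and the power constraint give
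\begin{equation}\label{eq:A}
d_j+\Gamma_j\lesssim I(M;Y_j)\lesssim1 .
\end{equation}
Let $M_{\setminus i}$ be the messages of all transmitters but $i$. Given $M_{\setminus i}$, every output is a noisy multiple of $x_{i,t}$. Given also $Y_j$, another output $Y_k$ adds at most $\E\ln(1+|h_{ki}/h_{ji}|^2)=O(1)$ nats per slot. Fano's inequality therefore gives $I(M_i;Y_j\mid W_j,M_{\setminus i})\gtrsim d^{(i)}-d_{ji}$. As in \cite{CJ}, we obtain
\begin{equation}\label{eq:B}
\Gamma_j\gtrsim d^{(i)}-d_{ji}+I(M_{\setminus i};Y_j\mid W_j).
\end{equation}
By independence of the messages,
\begin{equation}\label{eq:ind}
I(M_{\setminus i};Y_j\mid W_j)\ge\sum_{i'\ne i}I(M_{i'};Y_j\mid W_j).
\end{equation}

\subsubsection{Two bounds that depend on $\alpha$}
Let $\rho_0$ be the least power of two that is at least $1/\sigma$. Let $\rho_{j,t}$ be the least power of two that is at least $\max\{\rho_0,\|x_t-\bar x_{j,t}\|\}$. Lemma~\ref{lem:loc} gives
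\begin{equation}\label{eq:rho}
\frac1{L\ln P}\sum_t\E\ln\rho_{j,t}^2\lesssim\Gamma_j+\alpha .
\end{equation}
Let $\Theta$ collect all the $\rho_{j,t}$. Each $\log_2\rho_{j,t}$ is a nonnegative integer with mean $O(\ln P)$, and so has entropy $O(\ln\ln P)$ nats. Hence $H(\Theta)\lesssim0$, and conditioning on $\Theta$ is free.

Define the quantized input $Q_{ji}=(\lfloor x_{i,t}/\rho_{j,t}\rfloor)_t$. It is a function of $(M_i,\Theta,\Hc)$. Given $\Theta$ and $\bar x_j=(\bar x_{j,t})_t$, each of its entries takes at most nine values. Therefore
\begin{align}
H(Q_{ji}\mid W_j,\Theta)&\lesssim I(M_i;\bar x_j\mid W_j,\Theta)\nonumber\\
&\lesssim I(M_i;Y_j\mid W_j).\label{eq:Q}
\end{align}
This is where the absence of cooperation enters.

For a receiver $k$, let $Z_k$, $Z_k^0$ and $Z_k^j$ be the sequences with entries $\lfloor h_{k,t}^\T x_t/\rho\rfloor$ for $\rho=1$, $\rho=\rho_0$ and $\rho=\rho_{j,t}$, respectively. Given $\Theta$ and all $Q_{ji}$, an entry of $Z_k^j$ takes $O(1+\|h_{k,t}\|^2)$ values. Given $\Theta$ and $Z_k^j$, an entry of $Z_k$ takes at most $\rho_{j,t}^2$ values. By \eqref{eq:Q} and \eqref{eq:rho},
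\begin{equation}\label{eq:Z}
H(Z_k^j\mid W_j,\Theta)\lesssim\Pi_j,\quad H(Z_k\mid Z_k^j,\Theta)\lesssim\Gamma_j+\alpha .
\end{equation}
The entries of $Y_k-Z_k$ have bounded second moment. So $Y_k$ may be replaced by $Z_k$ in any mutual information with messages, at a cost of $O(1)$ nats per slot. For $k\ne j$, this gives
\begin{equation}\label{eq:C}
d_k\lesssim H(Z_k\mid W_j)\lesssim\Pi_j+\Gamma_j+\alpha .
\end{equation}
Since the radii are powers of two, $Z_k^j$ is a function of $(Z_k^0,\Theta)$. Hence, for all $j$ and $k$,
\begin{align}
d_k+\Gamma_k&\lesssim H(Z_k)\lesssim H(Z_k^j\mid\Theta)+\Gamma_j+\alpha\nonumber\\
&\lesssim I(Z_k^0;W_j)+\Pi_j+\Gamma_j+\alpha .\label{eq:D}
\end{align}
Finally, independence of the messages and the power constraint give
\begin{equation}\label{eq:E}
\sum_jI(Z_k^0;W_j)\le H(Z_k^0)\lesssim1-\alpha .
\end{equation}
Here and in \eqref{eq:A}, we bound the entropy by the second moment given $\Hc$, and use $\ln(1+uv)\le\ln(1+u)+\ln(1+v)$ and Jensen's inequality.

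\subsubsection{X networks}
Let $G=1$. Summing \eqref{eq:B} over $i$ and using \eqref{eq:ind},
\begin{equation}\label{eq:F}
(S-1)\Pi_j\lesssim S\Gamma_j-(d-d_j).
\end{equation}
Summing over $j$ and using \eqref{eq:A},
\begin{equation}\label{eq:G}
(S-1)\sum_j\Pi_j\lesssim(S+K-1)(d^*-d).
\end{equation}
In particular $d\lesssim d^*$ for any CSIT.

Choose $k$ to maximize $d_k+\Gamma_k$. Then \eqref{eq:D} gives $d_j\lesssim I(Z_k^0;W_j)+\Pi_j+\alpha$ for every $j$. By \eqref{eq:E},
\[
d\lesssim1+(K-1)\alpha+\sum_j\Pi_j .
\]
Together with \eqref{eq:G}, this proves \eqref{eq:Xbound}. Its right side is less than $d^*$ when $\alpha<\alpha^*$.

For $S=K=2$, inequality \eqref{eq:F} reads $\Pi_1\lesssim2\Gamma_1-d_2$. With \eqref{eq:C} and \eqref{eq:A}, it gives $3d_1+2d_2\lesssim3+\alpha$. Adding the symmetric inequality gives $5d\lesssim6+2\alpha$. This completes the proof of Theorem~\ref{thm:X}.

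\subsubsection{Several cells}
Let $G\ge2$. For $j$ and $i$ in different cells, put $\delta_{ji}=1-d_j-d^{(i)}$. By \eqref{eq:A} and \eqref{eq:B},
\begin{equation}\label{eq:delta}
I(M_{\setminus i};Y_j\mid W_j)\lesssim\delta_{ji},\qquad d_j+\Gamma_j\gtrsim1-\delta_{ji}.
\end{equation}
The average of the $\delta_{ji}$ is $1-d/d^*$, so $d\lesssim d^*$ for any CSIT. Their maximum $\delta$ satisfies $\delta\lesssim\nu(1-d/d^*)$, where $\nu$ is the number of such pairs.

Fix $j$. At least two transmitters lie outside its cell. Applying \eqref{eq:ind} and \eqref{eq:delta} to both gives $\Pi_j\lesssim2\delta$.

There are also a receiver $k\ne j$ and a transmitter $i$ outside the cells of both $j$ and $k$. Then $W_j$ is part of $M_{\setminus i}$. Since $H(Z_k^0\mid Y_k)\lesssim0$,
\[
I(Z_k^0;W_j)\lesssim I(Y_k;W_j)\le I(M_{\setminus i};Y_k\mid W_k)\lesssim\delta .
\]
Now \eqref{eq:D}, \eqref{eq:delta} and \eqref{eq:A} give $1-\delta\lesssim3\delta+(1-d_j)+\alpha$, that is, $d_j\lesssim\alpha+4\delta$. Summing over $j$,
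\[
d\lesssim GK\alpha+4GK\nu\,(1-d/d^*).
\]
Since $GK\alpha^*=d^*$, this keeps $d$ bounded away from $d^*$ when $\alpha<\alpha^*$. The proof of Theorem~\ref{thm:main} is complete. \hfill$\blacksquare$

\section{Example: Doppler Fading Process}

For fading band-limited to a normalized Doppler frequency $F<\frac12$, prediction from noisy pilots has error of order $P^{-(1-2F)}$ \cite[Lemma 1]{Caire}. This suggests taking $\alpha=1-2F$, as in \cite{KYGY}. We use this only to interpret the thresholds; our theorems are proved under Assumption~\ref{as:fading}.

The condition $\alpha\ge\alpha^*$ then becomes
\[
F\le\frac{K}{2(A+K)}.
\]
The X channel tolerates $F\le\frac13$ without loss. A downlink with three or more cells and nine users per cell tolerates $F\le0.45$. As $K$ grows, the lossless range approaches the whole interval in which the channel is predictable. By contrast, the two-user broadcast channel with two antennas loses DoF for every $F>0$ \cite{Yang,Gou}.

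\section{Conclusion}

We determined the quality of current CSIT that, together with delayed CSIT, is necessary and sufficient for the full DoF of single-antenna X and cellular networks. We also found the DoF of the X channel at every quality. Below the threshold, our bounds for larger networks do not meet, and the exact DoF there are left open. The scheme uses long symbol extensions and global receiver CSI, and we make no claim about its finite-SNR performance.

\appendix

\subsection{Proof of Lemma~\ref{lem:hints}}

Let $F_j$ be all the symbols meant for receiver $j$ in one run of the scheme. Condition on the channels, the estimates and the virtual channels. By Fano's inequality, the mutual informations between $F_j$ and the outputs and hints of receiver $j$ sum to at least $(D-o(1))\ln P$. Removing the hints lowers each term by at most $(\gamma+o(1))\ln P$.

Repeat the scheme independently, and choose the symbols from i.i.d.\ outer codebooks, one per message. Treating the other codewords as noise, receiver $j$ sees a memoryless multiple access channel with independent inputs. Successive decoding achieves the sum rate $I(F_j;Y_j)$ per run. A good realization of the codebooks and of the virtual coefficients can be fixed in advance. The power constraint holds for every realization because of the truncation. \hfill$\blacksquare$

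\subsection{Proof of Lemma~\ref{lem:loc}}

Fix $j$ and $t$. Write $x=x_t$, $h=h_{j,t}$, $y=y_{j,t}$, and
\[
\Omega=(W_j,\,y_{j,1},\dots,y_{j,t-1},\,H_1,\dots,H_{t-1},\,\hat H_1,\dots,\hat H_t).
\]
Given $\Omega$, the vector $h$ is Gaussian with covariance $\sigma^2I$ and is independent of $x$. The rest of $\Hc$ is independent of $(x,y,h,\Omega)$. By the chain rule, $I(M;Y_j\mid W_j,\Hc)$ is therefore the sum over $t$ of $I(x;y\mid h,\Omega)$.

Draw $\bar x=\bar x_{j,t}$ from the conditional law of $x$ given $(\Omega,h,y)$, using independent randomness, and put $\Delta=x-\bar x$. The tuples $(\bar x,\Omega,h,y)$ and $(x,\Omega,h,y)$ have the same law. Hence $y-h^\T\bar x$ and $y-h^\T x$ are both $\CN(0,1)$, and
\begin{equation}\label{eq:app1}
\E|h^\T\Delta|^2\le4 .
\end{equation}
Using $I(h;x\mid\Omega)=0$ and the Markov chain $x-(\Omega,h,y)-\bar x$,
\begin{align}
I(h;\Delta\mid\Omega)&\le I(h;\bar x\mid x,\Omega)\le I(h,y,x;\bar x\mid\Omega)\nonumber\\
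&=I(h,y;\bar x\mid\Omega)=I(h,y;x\mid\Omega)\nonumber\\
&=I(x;y\mid h,\Omega).\label{eq:app2}
\end{align}
For any fixed vector $\Delta_0$, a Gaussian integral gives
\[
\E\big[e^{-|h^\T\Delta_0|^2}\,\big|\,\Omega\big]\le\frac1{1+\sigma^2\|\Delta_0\|^2}.
\]
So the function $\psi=\ln(1+\sigma^2\|\Delta\|^2)-|h^\T\Delta|^2$ satisfies $\E e^\psi\le1$ when $h$ and $\Delta$ are drawn independently given $\Omega$. The Donsker--Varadhan inequality gives $I(h;\Delta\mid\Omega)\ge\E\psi$ under their true joint law. With \eqref{eq:app1} and \eqref{eq:app2},
\[
\E\ln(1+\sigma^2\|\Delta\|^2)\le I(x;y\mid h,\Omega)+4 .
\]
Summing over $t$ proves the lemma. \hfill$\blacksquare$

\end{document}
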